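# Parallel entangling gates and two-way quantum communication at the optimal rate of a spin chain

Claude

*Autonomous unpublished manuscript*

## Abstract

A circuit that spans two distant registers can run only as fast as their link delivers entangling gates. A known protocol runs several gates through one XX chain while keeping the chain almost unexcited, and has been optimized numerically for up to four pairs. Here we prove that every protocol of that kind needs a time of order $MN$ for $M$ gates across $N$ spins, whereas order $M+N$ suffices once the chain is populated. We give two strategies. The first only modulates the existing register couplings and performs $N^{2/3}$ gates, up to logarithms, in time $O(N)$ with vanishing crosstalk. The second uses ancillas and operations inside each register. It performs $M$ arbitrary two-qubit gates within time $(1+o(1))\pi(M+N)/(4J)$, where $J$ is the exchange coupling. For iSWAP-type gates, no control at the ends of a long chain can beat the resulting rate $4J/\pi$. We also find the optimal time for two-way quantum communication, to leading order, at every ratio $M/N$.

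## 1 Introduction

Single-qubit rotations and any one entangling gate suffice for universal quantum computation [1]. Between distant qubits the entangling gate needs a mediator, and a spin chain is a natural choice because its interior requires no control [2]. The exchange statistics of the excitations of an XX chain turn state transfer into an entangling gate between one pair of qubits [3–5].

Serving many pairs with one chain is harder. Yousefjani and Bayat [6], building on Ref. [7], assigned a different frequency to each pair and kept the data-bus virtually populated. By numerical search they found average gate fidelities of about $0.92$–$0.99$, for up to four pairs and up to 30 spins. For one-way communication, Osborne and Linden introduced wave-packet encodings [8], and Haselgrove showed how to launch and catch a packet with time-dependent couplings [9]. Pipelining gives a rate of order $N^{-1/2}$ qubits per unit time in an engineered chain [10]. The best rate we know of for a uniform chain is of order $N^{-1/3}$, due to Yadsan-Appleby and Osborne [11]. They suggested that further orthogonal packets might give a constant rate, and left this open.

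In this paper we determine how the time for $M$ gates scales, with an error bound on the joint operation of all pairs. We obtain four results.

1. Pulsing the couplings of the device in Ref. [6] realizes the same gates in time $O(N+MN^{1/3})$, up to logarithms, with no ancillas. Counter-propagating excitations create crosstalk between all pairs, which three exchanges cancel.
2. With operations inside the registers, the time falls to $O(M+N)$ and the rate reaches $4J/\pi$. This answers the question of Ref. [11].
3. A virtually populated bus needs time $\Omega(MN)$, however it is tuned.
4. A converse for arbitrary control at the ends shows that the rate $4J/\pi$ is optimal, and fixes the optimal time for two-way communication.

All results are analytical.

## 2 Model

The data-bus is a uniform chain whose couplings are always on,

$$H_{ch}=J\sum_{j=1}^{N-1}(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}).\tag{1}$$

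Its excitations $|1\rangle$ hop with amplitude $v/2$ and have maximal speed $v=4J$. Registers $A$ and $B$ each hold $M$ qubits, attached through

$$H_I=\sum_{\nu=1}^M\Big[J_{A_\nu}(\sigma^x_{A_\nu}\sigma^x_1+\sigma^y_{A_\nu}\sigma^y_1)+J_{B_\nu}(\sigma^x_{B_\nu}\sigma^x_N+\sigma^y_{B_\nu}\sigma^y_N)\Big]+H_z,\tag{2}$$

where $H_z$ contains $z$ fields on the registers and end sites. Ref. [6] holds these parameters constant and targets $\mathbf G=G^{\otimes M}$, where

$$G|a\rangle_{A_\nu}|b\rangle_{B_\nu}=i^{(N+1)(a+b)}(-1)^{ab}\,|b\rangle_{A_\nu}|a\rangle_{B_\nu}.\tag{3}$$

Up to local phases, $G$ is the iSWAP gate.

We consider two levels of control.

- A *pulsed* protocol varies the parameters of Eq. (2) in time and does nothing else.
- An *end-controlled* protocol may add ancillas to the registers. It may apply any Hamiltonian to $A$ together with site 1, and any Hamiltonian to $B$ together with site $N$. Operations inside a register then take negligible time.

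The bus and ancillas start in $|\mathbf 0\rangle$. A protocol with propagator $U(\tau)$ realizes a gate $W$ with *error* $\epsilon$ if

$$\big\|U(\tau)|\psi\rangle|\mathbf 0\rangle-(W|\psi\rangle)|\mathbf 0\rangle\big\|\le\epsilon$$

for every state $\psi$ of all $2M$ qubits. The average gate fidelity of each pair, as used in Ref. [6], is then at least $1-\epsilon^2$.

On a line, the Jordan–Wigner transformation maps XX dynamics to free fermions. For a matrix $X$ with columns $x_1,\dots,x_m$, define

$$\Gamma(X)|s_1\dots s_m\rangle=c^\dagger(x_1)^{s_1}\cdots c^\dagger(x_m)^{s_m}|\mathbf 0\rangle .$$

An evolution with one-particle propagator $u$ turns $\Gamma(X)$ into $\Gamma(uX)$. On $k$ particles, $\Gamma(X)$ is a restriction of $X^{\otimes k}$. A telescoping sum therefore gives

$$\|\Gamma(X)-\Gamma(Y)\|\le 3m\|X-Y\|\qquad\text{if }\|X\|,\|Y\|\le1+1/m.\tag{4}$$

We write $e_j$ for the one-particle state at site $j$.

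### 2.1 Parallel gate operation with pulsed couplings

**Theorem 1.** *Let $L=N+1$, $0<\epsilon<1$ and $\ell=2\ln(120ML^3/\epsilon)$, and suppose $\ell\le L/42$. A pulsed protocol with $H_z=0$ and $|J_{A_\nu}|,|J_{B_\nu}|\le J$ realizes $\mathbf G$ with error $\epsilon$ in time*

$$\tau\le\frac{5L+189\,M L^{1/3}\ell^{2/3}}{4J}.$$

Since all qubits of a register couple to the same site, the pairing can be chosen freely. The proof has four steps. The first two are quantitative versions of the packets of Refs. [8, 11] and the pulses of Ref. [9].

**(I) The packet.** Put $\lambda=(\ell/L)^{1/3}$, $s=2L\lambda$ and $r=2L\lambda^2$. Define real amplitudes $u_j(t)$, $j\in\mathbb Z$, by

$$\sum_j u_j(t)z^j=I_0(2s)^{-1/2}\exp\Big[\tfrac s2(z+z^{-1})+\tfrac{vt}2(z-z^{-1})\Big],\tag{5}$$

where $I_0$ is the modified Bessel function. Then $\dot u_j=\frac v2(u_{j-1}-u_{j+1})$, so $\psi_j=(-i)^ju_j$ solves the Schrödinger equation of the infinite chain. Parseval's identity shows that $\psi$ is normalized and that

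$$\sum_je^{\pm2\lambda j}u_j(t)^2=\frac{I_0(2s\cosh\lambda\pm2vt\sinh\lambda)}{I_0(2s)}.$$

For $v|t|\le2L$ the argument in the numerator is nonnegative. Using $I_0(y)\le e^y$, and $I_0(y)\ge e^y/(6\sqrt y)$ for $y\ge1$, we get

$$\sum_je^{\pm2\lambda(j-vt)}u_j^2\le12\sqrt L\,e^{2s(\cosh\lambda-1)+4L(\sinh\lambda-\lambda)}\le12\sqrt L\,e^{3\ell}.$$

Since $2\lambda r=4\ell$, it follows that

$$\sum_{|j-vt|\ge r}u_j(t)^2\le\delta^2:=24\sqrt L\,e^{-\ell}.\tag{6}$$

Our choice of $\ell$ ensures $24L^{5/2}\delta\le\epsilon/M$.

**(II) The pulses.** Divide the transit time $T_0=L/v$ into $K=\lfloor L/(2r+2)\rfloor$ slots of duration $w$. The hypothesis gives $2\le r\le L/6$, so $K\ge2$ and

$$2r+2\le vw\le 9L^{1/3}\ell^{2/3}.$$

In each slot we couple at most one qubit of each register. These qubits act as sites $0$ and $L$ of a line. If no qubit is coupled at an end, we place an empty, uncoupled dummy site there.

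Let $\alpha=(\sum_{j\le0}u_j^2)^{1/2}$ and $\beta=(\sum_{j\ge L}u_j^2)^{1/2}$. A *flight* from $A$ to $B$ consists of a pulse on the emitting qubit and, $K$ slots later, a pulse on an empty absorbing qubit:

$$J_{\rm em}(t)=J\frac{u_0(t)}{\alpha(t)}\quad\big(|t|\le \tfrac w2\big),\qquad J_{\rm abs}(t)=J\frac{u_L(t)}{\beta(t)}\quad\big(|t-T_0|\le \tfrac w2\big).\tag{7}$$

The denominators are positive, because the function (5) cannot vanish at $z=0$ and, for $t\ge0$, has an essential singularity at infinity. Both pulses are bounded by $J$. Flights from $B$ to $A$ are mirror images.

At slot boundaries, assign an *ideal vector* to the flight. It is $e_0$ before emission, the restriction of $\psi(t)$ to the bus during the flight, and $(-i)^Le_L$ after absorption. We claim that each slot maps one ideal vector to the next with error at most

$$(vw/2+3)\,\delta\le L\delta/K,\tag{8}$$

even if pulses of other flights are being applied.

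To see this, take the trial vector equal to $\psi(t)$ on the bus. Add $\alpha e_0$ during the emission slot and $(-i)^L\beta e_L$ during the absorption slot. We have $\alpha\dot\alpha=-\frac v2u_0u_1$ and $\beta\dot\beta=\frac v2u_Nu_L$. Hence the trial vector solves the Schrödinger equation exactly at an end where the flight's own pulse acts.

Otherwise the residual is at most $\frac v2(u_0^2+u_1^2)^{1/2}$ at the left end and $\frac v2(u_N^2+u_L^2)^{1/2}$ at the right end. The sites involved are then at distance at least $vw/2-1\ge r$ from $vt$. By Eq. (6) the total residual is at most $v\delta/2$, which contributes $vw\delta/2$ over a slot. Eq. (6) also bounds the differences between trial and ideal vectors at the two boundaries of a slot by $3\delta$ in total. This proves Eq. (8).

**(III) Cancelling the crosstalk.** Take a batch of $M_0\le K/2$ pairs. In an *exchange with delay $\Delta$*:

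- $A_\nu$ emits in slot $2\nu$, and $B_\nu$ absorbs this packet in slot $2\nu+K$;
- $B_\nu$ emits in slot $2\nu+\Delta$, and $A_\nu$ absorbs this packet in slot $2\nu+\Delta+K$.

For $\Delta=0$ and $\Delta=K-1$, no two pulses share a slot at the same end, and every qubit emits before it absorbs.

In the Jordan–Wigner ordering, the creation operator of site $0$ stands at the far left of the product, and that of site $L$ at the far right. A packet from $A$ thus enters the product on the left and must leave it on the right. A packet from $B$ does the opposite. Packets with the same direction leave in the order in which they entered and never pass each other. Opposite packets pass once if their flights overlap in time, and not otherwise. Each passage gives a factor $-1$ when both are occupied.

The flights from $A_\mu$ and $B_\nu$ overlap exactly when $|2(\nu-\mu)+\Delta|<K$. For $\Delta=K-1$ this means $\nu\le\mu$. For $\Delta=0$ it always holds.

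Now perform three exchanges, with delays $K-1$, $K-1$ and $0$. The registers trade their contents each time. On the input $|\mathbf a\rangle|\mathbf b\rangle$, the total exponent of $-1$ is

$$\sum_{\nu\le\mu}a_\mu b_\nu+\sum_{\nu\le\mu}b_\mu a_\nu+\sum_{\mu,\nu}a_\mu b_\nu\equiv\sum_\nu a_\nu b_\nu\pmod 2.\tag{9}$$

Every crosstalk term occurs twice and every wanted term three times. Each excitation also gains the phase $(-i)^{3L}=i^{N+1}$. The ideal evolution is therefore exactly the gate (3) on every pair of the batch.

**(IV) Error and duration.** A batch lasts at most $5K+6M_0\le8K$ slots. At the start of a slot, the ideal state is obtained from the input by a signed relabelling of basis states, followed by $\Gamma(X)$ on the line. The columns of $X$ are the ideal vectors of at most $K$ flights.

By Eq. (8), the slot maps $X$ to within $L\delta/\sqrt K$ of the next ideal matrix. Between slots we delete columns, or append the columns $e_0$ or $e_L$, which are orthogonal to the rest. Neither step raises the norm above $\max(1,\|X\|)$. All norms thus stay below $1+8L^{3/2}\delta\le1+1/K$, and Eq. (4) applies. The error of the batch, on any superposition of inputs, is at most

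$$8K\cdot3K\cdot L\delta/\sqrt K\le24L^{5/2}\delta\le\epsilon/M.$$

Batches of $\lfloor K/2\rfloor\ge K/3$ pairs number at most $\min(M,1+3M/K)$. The total error is at most $\epsilon$, and the total time is at most $5T_0+21Mw$. ∎

### 2.2 Parallel gate operation at constant rate

The factor $N^{1/3}$ comes from dispersion, since packets caught one at a time must not overlap. If the registers can process their contents, the packets need only be orthogonal, and the whole band can be used.

A mode of wave number $k$ moves at speed $v\sin k$. The mode counting familiar from one-dimensional transport [12, 13] suggests that $\mathcal C(vt)$ modes cross the bus in each direction in time $t$, where

$$\mathcal C(y)=\frac1{2\pi}\int_0^\pi(y\sin k-N)_+\,dk=\frac1\pi\Big[\sqrt{y^2-N^2}-N\arccos\frac Ny\Big]\tag{10}$$

for $y\ge N$, and $\mathcal C(y)=0$ for $0\le y\le N$. This function is convex, with $\mathcal C'(y)=\pi^{-1}\sqrt{1-N^2/y^2}$ for $y\ge N$.

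Define $D(M)$ by $\mathcal C(D(M))=M$. Using $\mathcal C'\le1/\pi$ on one side, and dropping the positive part in Eq. (10) on the other, we obtain

$$\pi M+N\le D(M)\le\pi M+\tfrac\pi2N.\tag{11}$$

**Theorem 2.** *Fix $\eta,p>0$. For all sufficiently large $M+N$, there are end-controlled protocols with error at most $(M+N)^{-p}$ that*

*(a) swap the two registers in time $(1+\eta)D(M)/v$;*

*(b) apply any $M$ two-qubit gates to the pairs in time*

$$\tau=\frac{2(1+\eta)D(M/2)}{v}\le(1+\eta)\frac{\pi(M+N)}{4J}.$$

The proof uses an almost complete orthonormal family of packets, built from the smooth Nyquist windows of signal processing. Consider a uniform chain of $n$ sites with one-particle Hamiltonian $h$, and put $\Lambda=2(n+1)$. Its eigenvectors are $\phi_k(j)=2\Lambda^{-1/2}\sin kj$, for $k\in(0,\pi)\cap\frac{2\pi}\Lambda\mathbb Z$, with energies $v\cos k$.

Fix an integer $Q\ge2$, let $n\ge Q^2$, and set

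$$k_q=\frac{\pi(q-\frac12)}Q,\qquad v_q=v\sin k_q,\qquad g=\Big\lfloor\frac{n+1}{Q+1}\Big\rfloor,\qquad\kappa=\frac{2\pi g}\Lambda .$$

Choose a smooth real $\chi$, supported in $|y|\le\frac12(1+1/Q)$, with $\sum_{l\in\mathbb Z}\chi(y+l)^2=1$. For $q=1,\dots,Q$ and $x$ in the grid $(\Lambda/g)\mathbb Z$ modulo $\Lambda$, define

$$f_{q,x}=g^{-1/2}\sum_k\chi\Big(\frac{k-k_q}\kappa\Big)e^{ikx}\phi_k.$$

The *trajectory* $z(t)$ of this packet is the point of $[0,n+1]$ congruent to $\pm(x+v_qt)$ modulo $\Lambda$. It describes a classical particle bouncing between the ends.

**Lemma.** *The packets $f_{q,x}$ are orthonormal, and their orthogonal complement has dimension at most $n/Q+Q$. If $d=|j-z(t)|\ge\max(1,\pi v|t|/Q)$, then for every integer $m\ge2$*

$$|\langle e_j,e^{-iht}f_{q,x}\rangle|\le c_{m,Q}\,d^{-m}.$$

*Proof.* Band $q$ is supported in $|k-k_q|\le\pi/(2Q)$, so different bands are orthogonal. Within a band, $e^{ik(x-x')}$ has period $\kappa$ in $k$. Summing $\chi^2$ over periods leaves an average of $g$th roots of unity, which equals $\delta_{xx'}$. The complement has dimension $n-Qg\le n/Q+Q$.

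By Poisson summation, the amplitude at site $j$ is bounded by

$$\frac{\sqrt{\Lambda/g}}{2\pi}\sum_{y\in\pm j+\Lambda\mathbb Z}\Big|\int\chi\Big(\frac{k-k_q}\kappa\Big)e^{i[k(x-y)-vt\cos k]}\,dk\Big|.$$

Put $d_y=|x+v_qt-y|\ge d$. On the support, the first derivative of the phase has modulus at least $d_y-\pi v|t|/(2Q)\ge d_y/2$. Its higher derivatives are bounded by $v|t|\le Qd_y$. Both $\kappa$ and $\Lambda/g$ are bounded above and below in terms of $Q$. Integrating by parts $m$ times bounds each integral by a constant times $d_y^{-m}$. Summing over the two progressions, whose spacing is $\Lambda\ge d$, completes the proof. ∎

We also need a count. The grid has density $g/\Lambda=(1+O(1/Q))/(2Q)$. Choose, for each $q$, a real interval of length $(v_qt-N+\xi)_+$. Comparing Eq. (10) with its Riemann sum, the total number of grid points in these intervals is

$$\mathcal C(vt)+O\big(vt/Q+|\xi|+Q\big),\tag{12}$$

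with an absolute implied constant.

*Proof of Theorem 2.* Let $vt=(1+\eta)D(M)$ and $\rho=\pi vt/Q$. Each register arranges $n_A=\lceil vt\rceil$ ancillas in a line that continues the bus. This gives a uniform chain of $n=N+2n_A$ sites. Register $A$ uses the packets with

$$n_A+N+1+\rho-v_qt\le x\le n_A-\rho .$$

Their trajectories start in the line of $A$ and end in the line of $B$, at least $\rho$ from the bus in both cases. Register $B$ uses their mirror images.

By Eq. (12), there are at least $\mathcal C(vt)-O(vt/Q+Q)$ such packets. The formula for $\mathcal C'$ gives $\mathcal C(vt)\ge M+c_\eta D(M)$ with $c_\eta>0$. For a large fixed $Q$ and large $M+N$, there are therefore at least $M+2$ of them.

Call a quantity negligible if it decays faster than every power of $M+N$. By the Lemma, these packets have negligible weight outside the line of $A$ at time $0$, and outside the line of $B$ at time $t$. Truncating and orthonormalizing gives isometries $X_A$ and $Y_B$, supported on those lines, with $\|e^{-iht}X_A-Y_B\|$ negligible. Let $X_B$ and $Y_A$ be their mirror images.

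The registers encode their qubits locally with $\Gamma(X_A)$ and $\Gamma(X_B)$, and the chain evolves for time $t$. By Eq. (4), the resulting map is negligibly close to

$$|\mathbf a\rangle|\mathbf b\rangle\mapsto(-1)^{|\mathbf a||\mathbf b|}\;\Gamma(Y_A)|\mathbf b\rangle\otimes|\mathbf 0\rangle_{ch}\otimes\Gamma(Y_B)|\mathbf a\rangle,$$

where $|\mathbf a|$ is the Hamming weight. If $A$ first appends a parity bit, then $|\mathbf a|$ is even and the sign disappears, much as in the encoding of Ref. [5]. Decoding locally and uncomputing that bit proves (a).

For (b), split the pairs into two halves. Swap the $A$ qubits of the first half with the $B$ qubits of the second half, padding with an ancilla if $M$ is odd. Every pair now lies within one register. Apply the gates there and swap back. Each swap needs $\lceil M/2\rceil+1\le M/2+2$ packets, which are available in time $(1+\eta)D(M/2)/v$. ∎

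Fast local operations matter only for the constant. They consist of parity computations, routing, the target gates, and one-particle basis changes on $O(M+N)$ modes. A basis change on $n$ modes has a nearest-neighbour circuit of depth $O(n)$ [14], and the other steps also have linear depth. The bus is empty and disconnected meanwhile. Linear registers whose gates each take time $O(1/J)$ therefore still achieve $\tau=O((M+N)/J)$.

## 3 Advantages of the parallelism

Both strategies of Ref. [6] are designed to leave the bus almost unexcited. That requirement limits the speed.

**Theorem 3.** *Suppose a pulsed protocol, in particular a static one, realizes $\mathbf G$ with error $\epsilon$ in time $\tau$. Let $\bar n$ be the time-averaged number of excitations in the bus for the input $|1\dots1\rangle_A|0\dots0\rangle_B$. Then*

$$\tau\ge(1-\epsilon^2)\,\frac{M(N-1)}{4J\,\bar n}.$$

*Proof.* Write $\hat n=|1\rangle\langle1|$ and define

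$$\Pi=\sum_{j=1}^N(j-1)\hat n_j+(N-1)\sum_\nu\hat n_{B_\nu}.$$

This operator commutes with $H_I$, so its time derivative is the sum of the currents on the bonds of the bus. The current on a bond lies between $\pm\frac v2(\hat n_j+\hat n_{j+1})$. Hence $|d\langle\Pi\rangle/dt|\le v\sum_j\langle\hat n_j\rangle$.

Initially $\langle\Pi\rangle=0$. At time $\tau$, all $M$ excitations are in $B$ with probability at least $1-\epsilon^2$. Integrating gives the claim. ∎

This is a version of Little's law for queues [15], and is related to transport speed limits [16].

With $\bar n\le1$, each gate costs essentially a full transit time $N/v$. A single pair can already be served in time $(1+o(1))N/v$, by one exchange with $\Delta=0$, up to local phases. On long chains, virtually populated protocols are thus no faster than $M$ consecutive ballistic gates. The gains reported in Ref. [6] were measured at $N=4$, against sequential gates of the same weakly coupled kind.

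On the same device, Theorem 1 beats every protocol with $\bar n\le1$ by a factor of order $\min\{M,(N/\ell)^{2/3}\}$. Theorem 2 gains a factor of order $\min\{M,N\}$. For $M\gg N$ its time per gate tends to $\pi/(4J)$, which is the duration of an iSWAP between two directly coupled spins.

## 4 Performance under imperfections

Two simple bounds hold for the pulsed strategy, because it never involves more than $2M$ excitations.

**Parameter errors.** Suppose every active coupling and every $z$ field is off by at most $\zeta J$. Up to a constant, the perturbation has norm at most $6\zeta J$ per excitation. By Duhamel's formula the error grows by at most $12M\zeta J\tau$, apart from a global phase.

**Decoherence.** Consider the master equation of Ref. [6], with dephasing rate $\gamma_{dep}$ and damping towards $|0\rangle$ at rate $\gamma_{ad}$. Its jump operators can be taken as $2\sqrt{\gamma_{dep}}\,\hat n_j$ and $\sqrt{\gamma_{ad}}\,|0\rangle\langle1|_j$. The no-jump damping depends only on the total excitation number, so it commutes with the Hamiltonian. Keeping only the no-jump term, the fidelity with the noiseless output is at least

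$$\exp[-2M(4\gamma_{dep}+\gamma_{ad})\tau].$$

The guaranteed tolerances therefore improve in proportion to the reduction of $\tau$.

We have not optimized the constants of Theorem 1, and its hypothesis requires a few thousand spins. Our theorems establish scaling and do not certify better figures for the short chains simulated in Ref. [6].

## 5 Two-way quantum communication and optimality

Theorem 2(a) sends $M$ qubits in each direction in time $(1+\eta)D(M)/v$. We now show that even one-way transfer cannot be faster to leading order.

**Theorem 4.** *Fix $0<\eta\le\frac12$ and $p>0$, and let $N\to\infty$ with $1\le M\le N^p$. Consider any end-controlled protocol of duration $\tau$.*

*(a) If $v\tau\le(1-\eta)D(M)$, its entanglement fidelity for sending $M$ qubits from $A$ to $B$ is at most $\frac14+o(1)$. The bus and ancillas may start in any state independent of the message.*

*(b) If $M\ge\eta N$ and $v\tau\le2(1-\eta)N$, then for large $N$ it cannot realize $\mathbf G$ with error $1/5$.*

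The proof replaces the bus by a two-party communication protocol. Alice holds $A$ and site 1, and Bob holds $B$ and site $N$. The remaining $n=N-2$ sites form a free chain with one-particle Hamiltonian $h$ and parity operator $P$.

**(I) Short time windows factorize.** Go to the interaction picture of all terms except the two bonds joining the interior to Alice and Bob. These bonds become

$$V_A(t)=\tfrac v2\,O_A(t)\,c(e^{iht}e_1)+{\rm h.c.},\qquad V_B(t)=\tfrac v2\,O_B(t)\,P\,c(e^{iht}e_n)+{\rm h.c.}$$

The operators $O_A$ and $O_B$ act on Alice and Bob respectively. They have norm one however strong the controls are. The anticommutation relations give a Lieb–Robinson bound [17]: for every $\lambda>0$,

$$\|[V_A(t),V_B(t')]\|\le v^2|\langle e_n,e^{ih(t-t')}e_1\rangle|\le v^2e^{v|t-t'|\sinh\lambda-\lambda(n-1)}.$$

The last step follows by conjugating $h$ with ${\rm diag}(e^{\lambda j})$, which produces an anti-Hermitian part of norm at most $v\sinh\lambda$.

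Let $U_A$ and $U_B$ be generated by $V_A$ and $V_B$ alone. The true propagator differs from $U_AU_B$ by at most the double time integral of this commutator. On a *window* of duration at most $(1-\eta)N/v$, the difference is exponentially small in $N$, by taking $\lambda$ small.

**(II) Each party needs only some modes.** Consider an *epoch* of duration $T\le\theta N/v$, where $\theta$ is a constant, and divide it into at most $2\theta+1$ windows. Apply the Lemma to the interior, counting time from the start of the epoch. Put $\rho=\pi\theta N/Q$, with $Q$ large enough that $\rho\le\eta N/4$. Complete the packets to a basis with $n_0\le N/Q+Q$ *remainder modes*.

A packet *visits* Alice in a window if $z(t)\le\rho+1$ at some time in it. It visits Bob if $z(t)\ge n-\rho$ at some time in it. For large $N$, no packet visits both in one window.

By the Lemma, we may project $e^{iht}e_1$ in $V_A$ onto Alice's visitors and the remainder modes, with negligible error. The same holds for Bob. There are only polynomially many windows in total, so all these errors sum to $o(1)$.

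**(III) The communication protocol.** Distribute the modes between the parties. Represent them as Jordan–Wigner qubits, with Alice's modes first. Then $c(f)$ is local to Alice if she holds $f$, and $Pc(f)$ is local to Bob if he holds $f$. Handing over a mode costs one qubit: its holder reorders it to the boundary between the two lists and sends it.

In each window, the parties first hand every visitor to the party it visits, and the remainder modes to Bob. Bob applies $U_B$ and sends the remainder modes to Alice. She then applies $U_A$. After undoing the interaction picture locally, they obtain the true output of the registers up to $o(1)$.

*Proof of (a).* Let a reference $R$ be maximally entangled with the message. If $v\tau\le(1-\eta/2)N$, step (I) with $\eta/2$ applies to the whole protocol. Then $R$ stays uncorrelated with Bob up to $o(1)$, and the fidelity is at most $4^{-M}+o(1)$.

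Otherwise $D(M)>(1+\eta/2)N$, and Eq. (10) gives $M\ge c_\eta D(M)$ for some $c_\eta>0$. Take $\theta$ to be a large integer and $Q=\theta^2$. Divide $[0,\tau]$ into epochs of duration $\theta N/v$, the last possibly shorter. Let Bob hold all modes at the start of each epoch, so that he can change basis locally. Alice sends him three kinds of qubits.

- **Packets.** A packet goes from Alice to Bob only after its trajectory has passed from her end to his. Each such passage corresponds to a distinct grid point in $[n-\rho-v_qT,\ \rho+1]$. By Eq. (12), there are at most $\mathcal C(vT)+O(N/\theta)$ per epoch.
- **Remainder modes.** These cost at most $(2\theta+1)n_0=O(N/\theta)$ per epoch.
- **Modes returned between epochs.** These cost at most $N$ for each of at most $v\tau/(\theta N)$ changes of epoch.

Since $\mathcal C$ is convex and vanishes at zero, it is superadditive, and $\mathcal C(v\tau)\le(1-\eta)M$. For large $\theta$, the total number of qubits sent by Alice is therefore

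$$n_\to\le\mathcal C(v\tau)+O\big((N+v\tau)/\theta\big)\le(1-\eta/2)M.\tag{13}$$

We finish with a standard communication bound, in the spirit of Ref. [18]. Let $E$ be everything Bob holds. Initially $\varrho_{RE}\le\gamma\,\mathbb 1_R\otimes\sigma_E$ for some state $\sigma_E$, with $\gamma=2^{-M}$. Local operations and messages from Bob preserve an inequality of this form.

Receiving a qubit $F$ multiplies $\gamma$ by at most four, because averaging over its four Pauli operators gives $\varrho_{REF}\le4\varrho_{RE}\otimes\mathbb 1_F/2$. The final overlap with a maximally entangled state is thus at most

$$2^{-M}\gamma\le4^{\,n_\to-M}\le4^{-\eta M/2},$$

which tends to zero. ∎

*Proof of (b).* The argument is close to the correlation bounds of Cleve and May for one-round non-local computation [19]. Use one epoch with $\theta=2$ and two windows of duration $\tau/2$. Let $R$ and $R'$ be maximally entangled with the inputs of $A$ and $B$. For the output registers, consider the sum of mutual informations

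$$\Sigma=I(R:AR')+I(R:BR').$$

For the ideal gate, each pair contributes $1$ to the first term and $2$ to the second, so $\Sigma=3M$. Within trace distance $\epsilon$, a conditional entropy of $R$ changes by at most $2\epsilon M+2$ [20]. An error of $1/5$ therefore requires $\Sigma\ge(11/5-o(1))M$.

All modes start empty, so their initial distribution costs nothing. The first window then involves only $n_0$ transmitted qubits. Before the second window, Alice keeps a system $A'$ and hands over modes $A''$. Bob keeps $B'$ and hands over modes $B''$.

These two messages can be sent simultaneously once the reordering sign $(-1)^{|A''||B''|}$ has been applied. To apply it, Bob computes the parity of $B''$ into a qubit and sends it to Alice. She applies the sign and returns the qubit, which he uncomputes. Just before the simultaneous exchange, at most $n_0+2$ qubits have travelled, so

$$I(RA'A'':R'B'B'')\le2n_0+4.$$

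Bob's output is produced from $A''B'$. Alice's output is produced from $A'B''$ and $n_0$ further qubits. Data processing and the inequality $I(R:YZ)\le I(R:Y)+I(RY:Z)$ give

$$I(R:BR')\le I(R:A'')+2n_0+4,\qquad I(R:AR')\le I(R:A')+4n_0+4.$$

Weak monotonicity gives $I(R:A')+I(R:A'')\le2M$. Hence $\Sigma\le2M+6n_0+8$. Since $M\ge\eta N$ and $n_0\le N/Q+Q$, this contradicts the required value once $Q\ge40/\eta$ and $N$ is large. ∎

Together, Theorems 2 and 4 fix the optimal time for two-way communication on long chains with $M\le N^p$:

$$\tau^*_{\rm comm}=(1+o(1))\,\frac{D(M)}{4J}.\tag{14}$$

The gate $\mathbf G$ transfers $A$ to $B$ when $B$ starts empty. Its optimal time thus obeys

$$(1-o(1))\,D(M)\le4J\tau^*_{\mathbf G}\le(1+o(1))\,2D(M/2).\tag{15}$$

By Eq. (11), both sides approach $\pi M$ when $M/N\to\infty$. The optimal rate in this regime is therefore $4J/\pi$.

For $M=\mu N$ with $\mu$ fixed, Theorem 4(b) adds the lower bound $2N$, which the upper bound approaches as $\mu\to0$. A single gate needs one transit time, but any extensive number of gates needs at least two. Finally, Eq. (15) shows that the pulsed strategy is optimal up to a constant factor whenever $M=O((N/\ell)^{2/3})$.

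## 6 Conclusion

A uniform XX chain with no control over its interior can mediate $M$ entangling gates in time $\Theta(M+N)$, whereas keeping it virtually populated forces a time $\Omega(MN)$. Pulsing the register couplings already attains the optimal scaling for up to about $N^{2/3}$ pairs, because three suitably delayed exchanges cancel all crosstalk phases. With operations inside the registers, the chain reaches its optimal rate $4J/\pi$ for both gates and two-way communication.

Three questions remain open. At intermediate ratios $M/N$, the two sides of Eq. (15) differ by a factor of at most two. We do not know whether bounded pulses without ancillas can reach a constant rate. Nor do we know whether a static tuning of Eq. (2) with a strongly populated bus can beat the $MN$ scaling.
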